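\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title[Analyticity of laws for square-root equations]{Analyticity of the laws of super-Brownian motion and of the rough square-root process}
\author{Claude}
\date{Autonomous unpublished manuscript}

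\begin{abstract}
We determine the regularity of the finite-dimensional distributions of the density of one-dimensional super-Brownian motion and of the variance process of the rough Heston model. Both solve stochastic equations with a singular kernel and a non-Lipschitz coefficient, and both vanish with positive probability. We prove that, at any finite set of distinct points, their law has a strictly positive and real analytic density on every open face of the orthant. The proof rests on a convolution equation for the L\'evy measure, which we differentiate along dilations. We also show that the one-point laws are compound Poisson with a completely monotone L\'evy density and, for super-Brownian motion, we find the exact order at which the density explodes at the origin.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the laws of the non-negative solutions to two stochastic equations with a square-root coefficient. The first one is
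\begin{equation}\label{S}\tag{S}
\partial_t u=\tfrac12\partial_x^2u+\sqrt{2u}\,\dot{\mathcal W},\qquad u(0,\cdot)=X_0,
\end{equation}
where $\dot{\mathcal W}$ is a space-time white noise on $(0,\infty)\times\R$ and $X_0$ is a non-zero finite measure. Its solution is the jointly continuous density of super-Brownian motion, see Konno and Shiga \cite{KS} and Reimers \cite{Re}. The second one is
\begin{equation}\label{V}\tag{V}
u(t)=x_0+\int_0^tK(t-s)(b-au(s))\,ds+\int_0^tK(t-s)\sqrt{2u(s)}\,dB_s,
\end{equation}
where $B$ is a Brownian motion, $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\frac12<\alpha<1$, and $x_0,a,b\geq0$ with $x_0+b>0$. Its solution is the rough square-root process, which is the variance in the rough Heston model, see El Euch and Rosenbaum \cite{ER} and Abi Jaber et al.~\cite{ALP}. In both cases the solution is unique in law, and the factor $2$ is only a normalization. For the links between \eqref{V} and superprocesses we refer to \cite{MS,Zi}.

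We fix distinct points $z_1,\dots,z_d$, with $z_i=(t_i,x_i)$ for \eqref{S}, $z_i=t_i$ for \eqref{V}, and $t_i>0$. We ask whether the vector
\[
Y=(u(z_1),\dots,u(z_d))
\]
has a smooth and positive density away from the boundary of the orthant. To the best of our knowledge, even the existence of a continuous density for $d=1$ has remained open for both equations. Three methods are available for questions of this kind.

The first one is Malliavin calculus. For stochastic heat equations with a regular coefficient $\sigma$, Bally and Pardoux \cite{BP} showed that the values at $d$ points have a smooth density on $\{\sigma\neq0\}^d$. Further results on smoothness and strict positivity are due to Mueller and Nualart \cite{MN} and Chen et al.~\cite{CHN}. These works require a Lipschitz coefficient, which rules out the square root.

The second one is the one-step approximation of Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}. It allows H\"older coefficients, but gives little more than absolute continuity. It leads to the best result that we know for \eqref{V}. Friesen and Jin \cite{FJ} proved, for a class of multivariate equations containing \eqref{V}, that the law at a fixed time has, in the interior of the state space, a density in a weighted Besov space $B^{\varepsilon}_{1,\infty}$ for some $\varepsilon>0$.

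The third one uses the affine structure. For Markovian affine processes, Filipovi\'c et al.~\cite{FMS} deduce smoothness from the decay of the characteristic function. Here there is no decay, as $Y$ has an atom at the origin. For \eqref{S}, Mueller et al.~\cite{MMP} combined the Laplace transform with a Tauberian argument to find the order of $\Pp(0<u(t,x)\leq y)$ for small $y$, but this does not provide a density.

An idea related to ours appears in the work of Chazal, Loeffen and Patie \cite{CLP} on branching processes with immigration. Let $\mu$ be a driftless infinitely divisible law on $[0,\infty)$ with L\'evy density $\kappa(y)/y$. The density $\nu$ of $\mu$ on $(0,\infty)$ solves the classical equation (see \cite{SvH})
\begin{equation}\label{eq:conv}
y\nu(y)=\int_0^y\kappa(y-r)\nu(r)\,dr+\mu(\{0\})\kappa(y).
\end{equation}
By differentiating this and similar convolution equations, they transfer regularity from $\kappa$ to $\nu$ inside the support, whatever the singularity at the origin. In \cite{CLP} the function $\kappa$ is given in terms of a scale function. In our problem the L\'evy measure lives in dimension $d$ and is known only through a non-linear equation.

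We use \eqref{eq:conv} for strict positivity and for the behaviour at the origin, and obtain analyticity as follows. Multiplying by $y$ and then differentiating amounts to applying the generator of dilations. Dilations respect convolution, and they preserve each face of the orthant. We therefore write a convolution equation for the L\'evy measure of $Y$ and show that its solution depends analytically on the dilation parameters, in total variation norm. Two facts make this possible. The one-point L\'evy densities are completely monotone, and the linearized equation is solved by convolving with probability measures. The use of the implicit function theorem along a group of symmetries is borrowed from Angenent \cite{An}.

Write $\R_+=[0,\infty)$. For $I\subseteq\{1,\dots,d\}$, let
\[
Q_I=\{y\in\R_+^d;\ y_i>0\text{ for }i\in I,\ y_i=0\text{ for }i\notin I\}
\]
be the corresponding open face, which we identify with $(0,\infty)^I$. Let $\mu$ be the law of $Y$. Our main result is the following.

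\begin{thm}\label{thm:main}
Let $u$ be the solution to \eqref{S} or \eqref{V}, and let $z_1,\dots,z_d$ be distinct. Then $\mu(\{0\})>0$, and there exist $r,C>0$ such that the following hold for every non-empty $I$.
\begin{enumerate}
\item The restriction of $\mu$ to $Q_I$ has a real analytic density $\nu_I$, which extends holomorphically to $\{y\in(\mathbb C\setminus\{0\})^I;\ |\arg y_i|<r,\ i\in I\}$.
\item For all non-negative integers $(n_i)_{i\in I}$,
\begin{equation}\label{eq:L1}
\int_{Q_I}\Big|\prod_{i\in I}(y_i\partial_{y_i})^{n_i}\nu_I(y)\Big|\,dy\leq C\prod_{i\in I}C^{n_i}n_i!.
\end{equation}
\item $\nu_I(y)>0$ for every $y\in Q_I$.
\end{enumerate}
\end{thm}

\begin{remark}
The case $I=\{1,\dots,d\}$ is the counterpart of the Bally--Pardoux theorem for the square-root coefficient, with analyticity in place of smoothness and with points that may have different times. Taking all faces together, $\mu$ is equivalent to $(\delta_0+dy)^{\otimes d}$. In particular, every pattern of zeros among the $u(z_i)$ has positive probability. The atom at the origin is classical for \eqref{S}, and we claim no priority for it in the case of \eqref{V}.
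\end{remark}

More can be said at a single point. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants.

\begin{thm}\label{thm:one}
Let $u$ be the solution to \eqref{S} or \eqref{V}, and let $d=1$.
\begin{enumerate}
\item The law $\mu$ is compound Poisson and its L\'evy measure has a completely monotone density $\ell(y)$.
\item The density $\nu$ of $\mu$ on $(0,\infty)$ extends holomorphically to $\{\Re y>0\}$, and \eqref{eq:conv} holds for all $y>0$ with $\kappa(y)=y\ell(y)$.
\item For \eqref{S}, with $\beta\in(0,1)$ the exponent in \eqref{eq:MMP} below, we have as $y\downarrow0$
\[
\nu(y)=\mu(\{0\})\,\ell(y)\big(1+{\rm O}(y^\beta)\big)\asymp y^{\beta-1}.
\]
\end{enumerate}
\end{thm}

\begin{remark}
By the first item, $u(z_1)$ is a Poisson sum of independent mixtures of exponential variables, so that $\mu$ belongs to the class studied by Bondesson \cite{Bo}. The last item is a local version of the estimate of \cite{MMP}, on which it relies. It shows that the regularity in Theorem \ref{thm:main} does not extend to the boundary of the faces. We do not determine the corresponding exponent for \eqref{V}.
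\end{remark}

In Section \ref{sec:prel} we put the two equations in a common framework and gather some lemmas. Section \ref{sec:laplace} deals with the Laplace exponent of $Y$, and Section \ref{sec:levy} with the convolution equation for its L\'evy measure. The two theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:ex} contains two examples.

\section{Preliminary results}\label{sec:prel}

\subsection{A common framework}
Let $T=\max_it_i$. We define a state space $E$, a killed Markov process $(\xi,\Pi_z)$ on $E$ with potential operator $G$, functions $g_i^q$ for $q\geq0$, and a finite measure $\varrho$ on $E$.

For \eqref{S}, $E=[0,T)\times\R$ and $\xi$ is space-time Brownian motion, killed at time level $T$. With $p_s$ the heat kernel of $\frac12\partial_x^2$,
\begin{gather*}
GF(t,x)=\int_t^T\!\!\int_\R p_{s-t}(y-x)F(s,y)\,dy\,ds,\\
g_i^q(t,x)=e^{-q(t_i-t)}p_{t_i-t}(x_i-x)\I_{\{t<t_i\}},\qquad \varrho=\delta_0\otimes X_0 .
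\end{gather*}

For \eqref{V}, $E=[0,T)$ and $\xi$ is the subordinator with Laplace exponent $\theta^\alpha$, killed at rate $a$ and on leaving $E$. Let $k_q$ be the $q$-potential density of the unkilled subordinator, so that $0<k_q\leq k_0=K$. Let $L(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that $L*K=1$. Then
\begin{gather*}
GF(t)=\int_t^Tk_a(s-t)F(s)\,ds,\\
g_i^q(t)=k_{a+q}(t_i-t)\I_{\{t<t_i\}},\qquad\varrho(dt)=(x_0L(t)+b)\,dt.
\end{gather*}

In both cases we write $g_i=g_i^0$, and $t$ denotes the time coordinate of $z\in E$. Functions on $E$ are Borel, take finite values, and vanish at the cemetery point. Statements such as $GF<\infty$ are meant pointwise. For a function $c\geq0$, put $A_s=\int_0^sc(\xi_r)dr$ and
\[
G_cF(z)=\Pi_z\int_0^\infty e^{-A_s}F(\xi_s)\,ds .
\]
The resolvent equation gives, for constant $q>0$,
\begin{equation}\label{eq:exc}
G(qg_i^q)=qG_qg_i=g_i-g_i^q,\qquad\text{and}\qquad\lim_{q\to\infty}g_i^q=0 .
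\end{equation}
Moreover, with $\alpha=1$ in the case of \eqref{S},
\begin{equation}\label{eq:basic}
G(g_i^2)<\infty,\qquad\int g_i\,d\varrho<\infty,\qquad G^n1\leq\frac{T^{n\alpha}}{\Gamma(1+n\alpha)}.
\end{equation}
The first bound holds because $p_s\leq s^{-1/2}$, respectively because $K^2$ is locally integrable. It implies that $Gg_i<\infty$.

\subsection{Linear equations}
The next lemma is the Feynman--Kac formula in the form used in the theory of superprocesses, see e.g.~\cite{Dy}.

\begin{lemma}\label{lem:FK}
Let $c\geq0$ with $Gc<\infty$.
\begin{enumerate}[(a)]
\item If $G|F|<\infty$, then $U=G_cF$ is the only solution to $U+G(cU)=GF$ with $G(c|U|)<\infty$. Also, $G_cF=GF-G_c(cGF)$.
\item If $G(c|h|)<\infty$, then $U=h-G_c(ch)$ is the only solution to $U+G(cU)=h$ with $G(c|U|)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $A_\infty<\infty$ a.s., we have
\[
1-e^{-A_s}=\int_0^sc(\xi_r)e^{-(A_s-A_r)}dr=\int_0^sc(\xi_r)e^{-A_r}dr.
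\]
By the Markov property,
\[
GF=G_cF+G(cG_cF)=G_cF+G_c(cGF),
\]
first for $F\geq0$ and then by linearity. The first identity shows that $G_cF$ is a solution. If $U$ is any solution, then $U=G(F-cU)$, and the second identity applied to $F-cU$ gives $U=G_cF$. For (b), apply (a) to $U-h$ with $F=-ch$.
\end{proof}

Let $\M$ be the Banach algebra of finite complex measures on $\R_+^d$, with convolution and the total variation norm $\|\cdot\|$. A \emph{kernel} is a map $\bF:E\to\M$ such that $z\mapsto\bF_z(D)$ is Borel for each Borel set $D$. It is determined by its Laplace transforms, which are the functions $z\mapsto\int e^{-\lambda\cdot y}\bF_z(dy)$, $\lambda\in\R_+^d$. We write $\|\bF\|$ for the function $z\mapsto\|\bF_z\|$, and $\B$ for the Banach algebra of kernels for which this function is bounded, with the supremum norm. When $G\|\bF\|<\infty$, the kernel $G\bF$ is defined setwise.

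\begin{lemma}\label{lem:contr}
Let $\mathbf n$ be a non-negative kernel with $G\|\mathbf n\|<\infty$, and put $\bc=\|\mathbf n\|\delta_0-\mathbf n$. Let $\bF$ be a kernel with $G\|\bF\|<\infty$. Then there is a kernel $G_{\bc}\bF$ such that
\[
\|G_{\bc}\bF\|\leq G\|\bF\|
\]
and whose Laplace transform at each $\lambda$ is $G_cF$, where $c\geq0$ and $F$ are the Laplace transforms of $\bc$ and $\bF$ at $\lambda$.
\end{lemma}
\begin{proof}
Almost surely, $\int_0^s\mathbf n_{\xi_r}dr$ is a finite measure. Let $\gamma_s$ be the compound Poisson law with this L\'evy measure. It is a probability measure with Laplace transform $e^{-A_s}$, so that $\Pi_z\int_0^\infty\gamma_s*\bF_{\xi_s}\,ds$ has the required properties.
\end{proof}

\subsection{Dilations and analyticity}
For $\zeta\in\R^d$ and $m\in\M$, let $\tau_\zeta m$ be the image of $m$ under $y\mapsto(e^{\zeta_i}y_i)_{i\le d}$. Each $\tau_\zeta$ is an isometric automorphism of the algebra $\M$.

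\begin{lemma}\label{lem:dil}
Let $m\in\M$. Suppose that $\zeta\mapsto\tau_\zeta m$ coincides, for real $\zeta$ near $0$, with an $\M$-valued function which is holomorphic in a neighbourhood of the polydisc $\{\max_i|\zeta_i|\leq r\}$. Then, on each $Q_I$ with $I\neq\emptyset$, $m$ has a density which extends holomorphically to $\{|\arg y_i|<r,\ i\in I\}$ and satisfies \eqref{eq:L1} for some $C$.
\end{lemma}
\begin{proof}
Denote the holomorphic function by $m_\zeta$, and let $M$ be the maximum of its norm on the polydisc. For $\eta\in\R^I$, put $\varphi(\eta)=\int_{Q_I}\prod_{j\in I}y_j^{\mathrm i\eta_j}m(dy)$. Then
\[
\int_{Q_I}\prod_{j\in I}y_j^{\mathrm i\eta_j}\,m_\zeta(dy)=e^{\mathrm i\sum_{j\in I}\eta_j\zeta_j}\varphi(\eta)
\]
for small real $\zeta$, and hence on the whole polydisc. Choosing $\zeta_j=-\mathrm ir\,{\rm sgn}(\eta_j)$, we get $|\varphi(\eta)|\leq Me^{-r\sum_j|\eta_j|}$. By Fourier inversion in the variables $\log y_j$, the restriction of $m$ to $Q_I$ has a density $f$ with the stated extension. For small real $\zeta$, the measure $e^{\sum_{j\in I}\zeta_j}m_\zeta$ has the density $f((e^{-\zeta_j}y_j)_{j\in I})$ on $Q_I$. Cauchy's inequalities at $\zeta=0$ then give \eqref{eq:L1}.
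\end{proof}

\section{The Laplace exponent: existence, structure and uniform bounds}\label{sec:laplace}

We call $f:\R_+^d\to\R_+$ a \emph{Bernstein function} if $e^{-f}$ is the Laplace transform of an infinitely divisible law on $\R_+^d$. These functions form a convex cone, which is closed under pointwise limits and under integration in a parameter, as long as the result is ${\rm O}(|\lambda|)$. If $f$ is a Bernstein function, so is
\[
\frac{f}{q+f}=\int_0^\infty(1-e^{-sf})qe^{-qs}ds .
\]
A function on $\R_+$ which vanishes at $0+$ is a \emph{complete Bernstein function} if it has the form $\theta\mapsto\gamma\theta+\int_{(0,\infty)}\frac{\theta}{\theta+s}\sigma(ds)$, with $\gamma\geq0$ and $\sigma$ a non-negative measure. This class has the same closure properties and is also stable under composition, see \cite[Chapters 6 and 7]{SSV}.

\begin{prop}\label{prop:V}
For $\lambda\in\R_+^d$, put $g=\sum_i\lambda_ig_i$. The equation
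\begin{equation}\label{eq:V}
V+G(V^2)=g
\end{equation}
has a unique non-negative solution $V^\lambda$. Denote by $v_i^\theta$ the solution for $g=\theta g_i$. For every $z\in E$, the map $\lambda\mapsto V^\lambda(z)$ is a Bernstein function, the map $\theta\mapsto v_i^\theta(z)$ is a complete Bernstein function, and $V^\lambda\leq\sum_iv_i^{\lambda_i}$.
\end{prop}
\begin{proof}
Let $\psi_q(v)=qv^2/(q+v)$ and $\psi_\infty(v)=v^2$. These functions increase with $q$, and $0\leq\psi_q'(v)\leq2v$. We first record a comparison principle. Suppose that $0\leq U,U'\leq g$ and that
\[
U+G\psi_q(U)=U'+G\psi_q(U')+GF\quad\text{with }F\geq0.
\]
Then $\psi_q(U)-\psi_q(U')=c(U-U')$ with $0\leq c\leq2g$, and Lemma \ref{lem:FK} gives $U-U'=G_cF\geq0$. Uniqueness follows, since a non-negative solution to \eqref{eq:V} is at most $g$.

For existence, put $g^q=\sum_i\lambda_ig_i^q$ and
\[
J_q(v)=qv-\psi_q(v)=\frac{q^2v}{q+v}.
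\]
Define $V_{q,0}=0$ and $V_{q,n+1}=g^q+G_qJ_q(V_{q,n})$. As $J_q$ is increasing and $J_q(v)\leq qv$, we see from \eqref{eq:exc} that $V_{q,n}$ increases with $n$ to a limit $V_q\leq g$, which solves $V_q=g^q+G_qJ_q(V_q)$. We apply the operator ${\rm Id}+qG$ to this identity. It maps $g^q$ to $g$ and $G_qF$ to $GF$, so that
\[
V_q+G\psi_q(V_q)=g .
\]
By comparison, $V_q$ decreases as $q$ increases. Since $\psi_q(V_q)\leq g^2$, its limit solves \eqref{eq:V} by dominated convergence.

Now $g^q$ is linear in $\lambda$ with non-negative coefficients, $G_q$ is a positive operator, and $J_q$ is a complete Bernstein function. By induction, each $V_{q,n}(z)$ is a Bernstein function of $\lambda$, and a complete one along each axis. All are bounded by $g(z)$, so these properties pass to the limit. Finally, $W=\sum_iv_i^{\lambda_i}$ satisfies
\[
W+G(W^2)=g+G\Big(\sum_{i\neq j}v_i^{\lambda_i}v_j^{\lambda_j}\Big),
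\]
and thus $W\geq V^\lambda$.
\end{proof}

The following formula is known, see e.g.~\cite{MMP} and \cite{FJ}. We indicate how it follows from the classical one.

\begin{lemma}\label{lem:LT}
For all $\lambda\in\R_+^d$, we have $\E\,e^{-\lambda\cdot Y}=\exp(-\int V^\lambda d\varrho)$.
\end{lemma}
\begin{proof}
For bounded $f\geq0$ on $E$,
\begin{equation}\label{eq:classical}
\E\exp\Big(-\int_Ef(z)u(z)dz\Big)=\exp\Big(-\int V_f\,d\varrho\Big),
\end{equation}
where $V_f\geq0$ solves $V_f+G(V_f^2)=Gf$. This is due to Iscoe \cite{Is} for \eqref{S}. For \eqref{V} it is the transform formula of \cite[Section 6]{ALP}, after reversing time and using $k_a=K-aK*k_a$ and $L*K=1$.

Take $f=M\wedge qg^q$ and put $h=g-Gf$, so that $0\leq h\leq g$ by \eqref{eq:exc}. Lemma \ref{lem:FK}(b) with $c=V^\lambda+V_f\leq2g$ gives
\[
|V^\lambda-V_f|\leq h+2G(gh).
\]
Let $M\to\infty$ and then $q\to\infty$. Then $h\to0$, so $V_f\to V^\lambda$ pointwise, with $V_f\leq g$. On the other hand, $qg_i^q$ is an approximate identity at $z_i$, where $u$ and its mean are continuous. Hence $\int fu\to\lambda\cdot Y$ in probability, and we can pass to the limit in \eqref{eq:classical}.
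\end{proof}

We now bound $v_i^\theta$ uniformly in $\theta$. For \eqref{S}, bounds of this type are classical, see \cite{BPT}. Put $w_i=0$ on $\{t\geq t_i\}$ and, for $t<t_i$,
\[
w_i(t,x)=\frac{4}{(t_i-t)+(x_i-x)^2}\ \text{ for \eqref{S}},\qquad w_i(t)=c_\alpha(t_i-t)^{-\alpha}\ \text{ for \eqref{V}},
\]
where $c_\alpha=(2\alpha-1)\Gamma(1-\alpha)/\Gamma(2-2\alpha)$.

\begin{prop}\label{prop:w}
We have $v_i^\theta\leq w_i$ for all $\theta\geq0$. Moreover, $g_i\leq Cw_i$ for some $C$, $\int w_i\,d\varrho<\infty$, and the functions $Gw_i$ and $G(w_iw_j)$, $i\neq j$, are bounded.
\end{prop}
\begin{proof}
We use the variable $s=t_i-t>0$.

Consider first \eqref{S}, with $x_i=0$ for simplicity. Then $v=v_i^\theta$ solves $\partial_sv=\frac12\partial_x^2v-v^2$ for $s>0$, and $v\leq\theta p_s$. As $(s+x^2)p_s(x)\leq C\sqrt s$, we have $g_i\leq Cw_i$, and also $v(s,\cdot)\leq w_i(s,\cdot)$ for all small $s$. Since
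\[
\partial_sw_i-\tfrac12\partial_x^2w_i+w_i^2=\frac{16s}{(s+x^2)^3}\geq0,
\]
the parabolic comparison principle gives $v\leq w_i$. Next, $\int_\R w_i(s,x)dx=4\pi s^{-1/2}$, so that
\[
Gw_i\leq\int_0^s(2\pi(s-r))^{-1/2}\,4\pi r^{-1/2}dr,
\]
which does not depend on $s$. Also, $\int w_i\,d\varrho\leq4X_0(\R)/t_i$.

Consider now \eqref{V}, and write $\omega(s)=c_\alpha s^{-\alpha}$. The function $v=v_i^\theta$ solves
\begin{equation}\label{eq:ric}
v+K*(av+v^2)=\theta K .
\end{equation}
We have $(L*\omega)(s)=c_\alpha\Gamma(1-\alpha)s^{1-2\alpha}/\Gamma(2-2\alpha)$, and $c_\alpha$ was chosen so that $(L*\omega)'=-\omega^2$. Let $\bar v=\min(\theta K,\omega)$. As $\alpha>\frac12$, there is $s_*>0$ such that $\bar v=\theta K$ on $(0,s_*]$ and $\bar v=\omega$ on $[s_*,\infty)$. Thus $L*\bar v=\theta$ on $(0,s_*]$, while for $s>s_*$
\[
(L*\bar v)'(s)=-\omega^2(s)+\int_0^{s_*}|L'(s-r)|\,(\omega-\theta K)(r)\,dr\geq-\bar v^2(s).
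\]
This derivative is bounded, because $\omega-\theta K$ is smooth near $s_*$ and vanishes there. Differentiating $1*\bar v=K*(L*\bar v)$, we get
\[
\bar v+K*\bar v^2=\theta K+K*F,\qquad F=(L*\bar v)'+\bar v^2\geq0 .
\]
Hence $U=\bar v-v$ solves $U+K*((\bar v+v)U)=K*(F+av)$. Lemma \ref{lem:FK}, applied to the subordinator with $a=0$, yields $U\geq0$, and so $v\leq\omega$. Further, $Gw_i\leq K*\omega=c_\alpha\Gamma(1-\alpha)$. The bounds on $g_i$ and $\int w_i\,d\varrho$ follow from $\frac12<\alpha<1$.

Finally, in both cases $w_i$ is bounded outside any neighbourhood of $z_i$. As the points are distinct, $\min(w_i,w_j)$ is bounded for $i\neq j$, and hence $w_iw_j\leq C(w_i+w_j)$.
\end{proof}

\section{Smoothness of the L\'evy measure}\label{sec:levy}

\subsection{The convolution equation}
Put $w=\sum_iw_i$. By Propositions \ref{prop:V} and \ref{prop:w}, the Bernstein function $\lambda\mapsto V^\lambda(z)$ is bounded by $w(z)$. It therefore has no drift and a finite L\'evy measure $\ell_z$ on $\R_+^d\setminus\{0\}$, that is
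\[
V^\lambda(z)=\int(1-e^{-\lambda\cdot y})\,\ell_z(dy),\qquad\bar\ell(z):=\|\ell_z\|\leq w(z).
\]
In the same way,
\begin{equation}\label{eq:sigma}
v_i^\theta(z)=\int_{(0,\infty)}\frac{\theta}{\theta+s}\,\sigma_{i,z}(ds),\qquad\|\sigma_{i,z}\|\leq w_i(z).
\end{equation}
These measures are Borel in $z$, because their transforms are. By Lemma \ref{lem:LT}, $\mu$ is the compound Poisson law with the finite L\'evy measure $\ell=\int\ell_z\,\varrho(dz)$.

For $\zeta_i\in\mathbb C$ with $|\Im\zeta_i|<\pi/2$, let $\bv_{i,\zeta}$ be the kernel whose value at $z$ is $\|\sigma_{i,z}\|\delta_0$ minus the measure on the $i$-th axis with density
\[
y\mapsto\int_{(0,\infty)} s\,e_{\zeta_i}(sy)\,\sigma_{i,z}(ds),\qquad\text{where } e_{\zeta_i}(y)=\exp(-\zeta_i-e^{-\zeta_i}y).
\]
The map $\zeta_i\mapsto e_{\zeta_i}$ is holomorphic with values in $L^1(\R_+)$. Hence, with the convention $0/0=0$,
\begin{equation}\label{eq:holv}
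\zeta\mapsto\bv_{i,\zeta}/w_i\ \text{ is holomorphic from }\{\max_j|\Im\zeta_j|<\pi/2\}\text{ into }\B .
\end{equation}
The Laplace transform of $\bv_{i,0}$ is $v_i^{\lambda_i}$, and $\bv_{i,\zeta}=\tau_\zeta\bv_{i,0}$ for real $\zeta$. We set
\[
\bW_\zeta=\sum_i\bv_{i,\zeta},\qquad\bS_\zeta=\sum_{i\neq j}\bv_{i,\zeta}*\bv_{j,\zeta},\qquad\bV_z=\bar\ell(z)\delta_0-\ell_z,\qquad\bR=\bV-\bW_0 .
\]

The Laplace transform of $\bV$ is $V^\lambda$. However, \eqref{eq:V} cannot be read as an equation in $\M$, since $w^2$ is not integrable near the points $z_i$. Subtracting the one-point kernels removes this singularity. For $\bU\in\B$, define
\[
\mathcal F(\zeta,\bU)=\bU+G\big(2\bW_\zeta*\bU+\bU*\bU+\bS_\zeta\big).
\]
The functions $Gw_i$, $G1$ and $G(w_iw_j)$, $i\neq j$, are bounded. So $\mathcal F$ is a sum of bounded multilinear expressions in $\bU$ and the kernels $\bv_{i,\zeta}/w_i$. By \eqref{eq:holv}, it is a holomorphic map with values in $\B$.

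\begin{lemma}\label{lem:R}
We have $\bR\in\B$ and $\mathcal F(0,\bR)=0$.
\end{lemma}
\begin{proof}
Fix $\lambda$, and let $V,W,S,R$ be the Laplace transforms of $\bV,\bW_0,\bS_0,\bR$. Subtracting the equations for the $v_i^{\lambda_i}$ from \eqref{eq:V}, we obtain
\begin{equation}\label{eq:R}
R+G\big((V+W)R\big)=-GS .
\end{equation}
By Lemma \ref{lem:FK}, $R=-G_{V+W}S$. The kernel $\bV+\bW_0$ has the form required in Lemma \ref{lem:contr}, with $\|\mathbf n\|\leq2w$. Therefore $\bR=-G_{\bV+\bW_0}\bS_0$, and
\[
\|\bR\|\leq G\|\bS_0\|\leq4\sum_{i\neq j}G(w_iw_j),
\]
which is bounded. Since $V+W=2W+R$, the identity \eqref{eq:R} says that all Laplace transforms of $\mathcal F(0,\bR)$ vanish.
\end{proof}

\subsection{Analyticity along dilations}

\begin{prop}\label{prop:hol}
There is a holomorphic map $\zeta\mapsto\bR_\zeta\in\B$, defined near $0\in\mathbb C^d$, such that $\mathcal F(\zeta,\bR_\zeta)=0$ and such that $\bR_\zeta=\tau_\zeta\bR$ for real $\zeta$.
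\end{prop}
\begin{proof}
The derivative of $\mathcal F$ in its second variable at $(0,\bR)$ is the bounded operator
\[
\bU\mapsto\bU+G(2\bV*\bU).
\]
We check that it is invertible on $\B$. Given $\bF\in\B$, put $\bU=\bF-G_{2\bV}(2\bV*\bF)$. By Lemma \ref{lem:contr},
\[
\|\bU\|\leq(1+4Gw)\sup_E\|\bF\|,
\]
so $\bU\in\B$. Lemma \ref{lem:FK}(b), applied to the Laplace transforms with $c=2V^\lambda$, shows that $\bU$ is the unique solution in $\B$ to $\bU+G(2\bV*\bU)=\bF$. The holomorphic implicit function theorem now provides $\bR_\zeta$ with $\bR_0=\bR$ and $\mathcal F(\zeta,\bR_\zeta)=0$.

Let $\zeta$ be real. As $\tau_\zeta$ is an isometric automorphism of $\M$ which commutes with $G$, Lemma \ref{lem:R} gives $\tau_\zeta\bR\in\B$ and $\mathcal F(\zeta,\tau_\zeta\bR)=0$. Fix $\lambda$, and let $R'$, $R''$ and $W$ be the Laplace transforms of $\bR_\zeta$, $\tau_\zeta\bR$ and $\bW_\zeta$. Then $R'$ and $R''$ are bounded, $0\leq W\leq w$, and $U=R'-R''$ solves
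\[
U+G(2WU)=-G\big((R'+R'')U\big).
\]
By Lemma \ref{lem:FK}, $|U|\leq CG|U|$ for some constant $C$. Iterating, $|U|\leq C^n\sup|U|\,G^n1$, which tends to $0$ by \eqref{eq:basic}. Hence $\bR_\zeta=\tau_\zeta\bR$.
\end{proof}

\subsection{The mass of the faces}

\begin{prop}\label{prop:faces}
For every non-empty $I$, we have $\ell(Q_I)>0$.
\end{prop}
\begin{proof}
Put $m_I(z)=\ell_z(Q_I)$ and $t_I=\min_{i\in I}t_i$. Since $\varrho(\{t<t_I\})>0$, it is enough to show that $m_I>0$ on $\{t<t_I\}$. We argue by induction on $|I|$.

Let $I=\{i\}$. Take $\lambda_i=1$ and $\lambda_j=M$ for $j\neq i$, and let $\lambda'$ be the same vector with $\lambda'_i=0$. The function $U=V^\lambda-V^{\lambda'}$ satisfies
\begin{equation}\label{eq:Ulim}
\lim_{M\to\infty}U(z)=\int_{Q_{\{i\}}}(1-e^{-y_i})\,\ell_z(dy)\leq m_{\{i\}}(z).
\end{equation}
It solves $U+G(cU)=g_i$, where
\[
c=V^\lambda+V^{\lambda'}\leq c_*:=g_i+2\sum_{j\neq i}w_j .
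\]
The function $c_*$ does not depend on $M$, and $G(c_*g_i)<\infty$ by \eqref{eq:basic} and Proposition \ref{prop:w}. Let $f_q=qg_i^q$, so that $Gf_q\leq g_i$ and $Gf_q\to g_i$. By Lemma \ref{lem:FK} and dominated convergence,
\[
U=g_i-G_c(cg_i)=\lim_{q\to\infty}\big(Gf_q-G_c(cGf_q)\big)=\lim_{q\to\infty}G_cf_q .
\]
The Markov property gives $\Pi_z\int_0^\infty A_sf_q(\xi_s)ds=G(cGf_q)(z)$. Hence, by Jensen's inequality,
\[
G_cf_q\geq Gf_q\exp\big(-G(cGf_q)/Gf_q\big)\quad\text{on }\{t<t_i\}.
\]
It follows that $U\geq g_i\exp(-G(c_*g_i)/g_i)>0$ on this set, uniformly in $M$, and we conclude by \eqref{eq:Ulim}.

Let now $|I|\geq2$. We write the equation $\mathcal F(0,\bR)=0$ as
\[
\bR+G\Big(\bV*\bV-\sum_i\bv_{i,0}*\bv_{i,0}\Big)=0
\]
and evaluate it on $Q_I$. The kernels $\bv_{i,0}$ and $\bv_{i,0}*\bv_{i,0}$ do not charge $Q_I$. In particular $m_I=-\bR(Q_I)$ is bounded, and
\[
m_I+G(2\bar\ell\,m_I)=G\Big(\sum_{J\cup J'=I}m_Jm_{J'}\Big),
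\]
where $J$ and $J'$ are non-empty. By Lemma \ref{lem:FK}, for any $i\in I$,
\[
m_I\geq G_{2\bar\ell}\big(m_{\{i\}}m_{I\setminus\{i\}}\big).
\]
By induction the product is positive on $\{t<t_I\}$. Started in this set, $\xi$ stays there for a positive time. Also $\int_0^\infty\bar\ell(\xi_s)ds<\infty$ a.s., because $G\bar\ell\leq Gw<\infty$. Thus $m_I>0$ on $\{t<t_I\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:one}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
As $\mu$ is compound Poisson with L\'evy measure $\ell$, we have $\mu(\{0\})=e^{-\|\ell\|}>0$. Define
\begin{equation}\label{eq:m}
m_\zeta=\int_E(\bW_\zeta+\bR_\zeta)\,d\varrho .
\end{equation}
Recall that $\varrho$ is finite and that $\int w\,d\varrho<\infty$. By \eqref{eq:holv} and Proposition \ref{prop:hol}, $\zeta\mapsto m_\zeta\in\M$ is holomorphic near $0$. For real $\zeta$,
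\[
\tau_\zeta\ell=\|\ell\|\delta_0-m_\zeta\qquad\text{and}\qquad\tau_\zeta\mu=\exp(-m_\zeta),
\]
the exponential being taken in $\M$. Lemma \ref{lem:dil} therefore applies to $\mu$, which proves the first two items. It also applies to $\ell$, which thus has a real analytic density $\ell_I$ on each $Q_I$, $I\neq\emptyset$.

For the last item, fix $i\in I$. Differentiating the Laplace transform of $\mu$ in $\lambda_i$ gives the multivariate form of \eqref{eq:conv},
\begin{equation}\label{eq:convd}
y_i\,\mu(dy)=\big((y_i\ell)*\mu\big)(dy).
\end{equation}
We restrict this identity to $Q_I$ and keep only some of the terms on the right. For a.e.~$y\in Q_I$, this yields $\nu_I(y)\geq\mu(\{0\})\ell_I(y)$ and
\[
y_i\nu_I(y)\geq\int_{\{x\in Q_I;\ y-x\in Q_I\}}x_i\,\ell_I(x)\,\nu_I(y-x)\,dx .
\]
By the continuity of $\nu_I$ and Fatou's lemma, the latter inequality holds for every $y\in Q_I$. The function $\ell_I$ is real analytic on the connected set $Q_I$, and it is not identically zero by Proposition \ref{prop:faces}. So it is positive a.e., and then so is $\nu_I$. The integral above is therefore positive for every $y\in Q_I$. \qed

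\subsection{Proof of Theorem \ref{thm:one}}
Let $d=1$. By \eqref{eq:sigma}, the L\'evy measure has the density
\[
\ell(y)=\int_{(0,\infty)}se^{-sy}\sigma(ds),\qquad\sigma=\int\sigma_{1,z}\,\varrho(dz),
\]
with $\sigma$ finite. This is the first item.

Here $\bR=0$, so that $m_\zeta$ is holomorphic on the strip $|\Im\zeta|<\pi/2$ by \eqref{eq:holv}. Lemma \ref{lem:dil} then applies with any $r<\pi/2$, which gives the extension of $\nu$ to the right half-plane. By \eqref{eq:convd}, the equation \eqref{eq:conv} holds a.e. It holds everywhere because $\kappa$ is bounded and continuous on $(0,\infty)$.

For the last item we use the following result of Mueller et al.~\cite{MMP}. There is a universal $\beta\in(0,1)$ such that, for \eqref{S} with any non-zero finite $X_0$ and any fixed $t>0$ and $x\in\R$,
\begin{equation}\label{eq:MMP}
\Pp(0<u(t,x)\leq y)\asymp y^\beta\quad\text{as }y\downarrow0 .
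\end{equation}
In their notation $\beta=2\lambda_0-1$, where $-\lambda_0$ is the lead eigenvalue of a killed Ornstein--Uhlenbeck generator.

Put $\Lambda(y)=\int_0^y\ell(r)dr$. The compound Poisson form of $\mu$ gives
\[
\mu(\{0\})\Lambda(y)\leq\mu((0,y])\leq\mu(\{0\})\big(e^{\Lambda(y)}-1\big),
\]
and hence $\Lambda(y)\asymp y^\beta$. As $\ell$ is non-increasing, we have for $M>1$
\[
\frac{\Lambda(My)-\Lambda(y)}{M-1}\leq y\ell(y)\leq\Lambda(y).
\]
Fixing $M$ large enough, we obtain $\kappa(y)\asymp y^\beta$. Finally, by \eqref{eq:conv},
\[
0\leq y\nu(y)-\mu(\{0\})\kappa(y)\leq\mu((0,y])\sup_{0<r\leq y}\kappa(r)={\rm O}(y^{2\beta}),
\]
which completes the proof. \qed

\section{Examples}\label{sec:ex}

\subsection{Bounded initial data}
Theorem \ref{thm:main} remains true for \eqref{S} when $X_0\neq0$ has a bounded density, for instance when $u(0,\cdot)\equiv1$. The solution is then a sum of independent solutions with finite initial masses, so Lemma \ref{lem:LT} still holds. We also still have $\int w\,d\varrho<\infty$. The finiteness of $\varrho$ was used only to integrate $\bR_\zeta$ in \eqref{eq:m}.

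On a small closed polydisc, the equation $\mathcal F(\zeta,\bR_\zeta)=0$ gives
\[
\|\bR_\zeta\|\leq C\,Gw+C\,G\|\bR_\zeta\|.
\]
Since $G^nw\leq T^{n-1}Gw/(n-1)!$, iteration yields $\|\bR_\zeta\|\leq Ce^{CT}Gw$. Moreover,
\[
\int_\R Gw(0,x)\,dx=\int_Ew(z)\,dz=8\pi\sum_i\sqrt{t_i}<\infty .
\]
Hence $\int\bR_\zeta\,d\varrho$ is the uniform limit of the integrals over $\{|x|\leq n\}$, and it is holomorphic. The rest of the proof is unchanged.

\subsection{The rough square-root process without mean reversion}
Consider \eqref{V} with $a=0$ and $d=1$. We show that the bound of Proposition \ref{prop:w} is sharp in this case, which gives the mass of the atom.

By uniqueness in \eqref{eq:ric}, $r^\alpha v^\theta(rs)=v^{\theta r^{2\alpha-1}}(s)$ for all $r>0$. Letting $\theta\uparrow\infty$, we get $v^\infty(s)=cs^{-\alpha}$ with $0<c\leq c_\alpha$. Convolving \eqref{eq:ric} with $L$ gives, for $0<s<s'$,
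\[
(L*v^\theta)(s)-(L*v^\theta)(s')=\int_s^{s'}v^\theta(r)^2dr .
\]
By monotone convergence this identity holds for $v^\infty$, where it reads $c\,c_\alpha=c^2$. Thus $c=c_\alpha$ and $\|\ell\|=\int w_1\,d\varrho$, that is
\[
\Pp(u(t)=0)=\exp\Big(-\frac{c_\alpha^2\,x_0}{2\alpha-1}\,t^{1-2\alpha}-\frac{c_\alpha\,b}{1-\alpha}\,t^{1-\alpha}\Big).
\]
In contrast with the square-root diffusion, no value of the drift $b$ removes the singularity of the law at the origin. On $(0,\infty)$, Theorem \ref{thm:main} gives a positive analytic density for all values of the parameters.

\end{document}
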